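\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\hS}{\overline{S}}
\newcommand{\hX}{\overline{X}}
\newcommand{\hY}{\overline{Y}}
\newcommand{\iS}{S^\circ}
\newcommand{\iX}{X^\circ}
\newcommand{\iY}{Y^\circ}
\newcommand{\mS}{S^\infty}
\newcommand{\mX}{X^\infty}
\newcommand{\mY}{Y^\infty}
\newcommand{\MO}{\underline{M}\OO}
\newcommand{\RMO}{\mathbf{\underline{M}O}}
\newcommand{\MCor}{\mathbf{\underline{M}Cor}_k}
\newcommand{\MDM}{\mathbf{\underline{M}DM}^{\mathrm{eff}}_k}
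\newcommand{\DM}{\mathbf{DM}^{\mathrm{eff}}_k}
\newcommand{\Ztr}{\ZZ_{\mathrm{tr}}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{reco}[lemm]{Recollection}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge cohomology with modulus, without resolution]{Hodge cohomology with a ramification filtration, without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelly and Miyazaki showed that in characteristic zero the cohomology of $\OO(D-|D|)$, for $D$ a divisor with normal crossings support, is representable in the category of motives with modulus. We give a short proof which uses neither resolution of singularities nor weak factorisation, and so is valid over every perfect field. It fibres a normal crossings pair in conics and reduces, by flattening, to the vanishing of $H^1$ on a normal model of the projective line.
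\end{abstract}

\maketitle

\section{Introduction}

A cohomology theory represented in Voevodsky's category $\DM$ is $\AA^1$-invariant, which rules out $H^n_{\Zar}(-,\OO)$. The category $\MDM$ of Kahn, Miyazaki, Saito and Yamazaki, \cite{KMSY1}, \cite{KMSY3}, was designed to accommodate such theories. Its generators $M(\sX)$ are indexed by \emph{modulus pairs} $\sX=(\hX,\mX)$, where the divisor $\mX\subseteq\hX$ serves as a bound on poles.

For functions, Kelly and Miyazaki express this bound by the sheaf
\[ \MO=\OO(\mX-|\mX|). \]
They prove that its cohomology is representable when $k$ has characteristic zero or, more generally, admits resolution of singularities and weak factorisation, \cite[Thm.1, Thm.7.3]{KM1}. Here we give a shorter proof in which these two hypotheses play no part.

\begin{theorem}[Theorem~\ref{theo:real}]\label{theo:main}
Over any perfect field $k$ there is an object $\RMO\in\MDM$ with the following property. If $\hX$ is smooth and $\mX$ is an effective Cartier divisor whose support has normal crossings, then for all $n\in\ZZ$
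\[ \hom_{\MDM}(M(\sX),\RMO[n])\cong H^n_{\Zar}\bigl(\hX,\OO(\mX-|\mX|)\bigr). \]
\end{theorem}

The case of an empty divisor reads as follows.

\begin{corollary}
For $X$ smooth over a perfect field $k$,
\[ \hom_{\MDM}(M(X,\varnothing),\RMO[n])\cong H^n_{\Zar}(X,\OO). \]
\end{corollary}

The difficulty is that modulus sheaves see the colimit of the cohomologies of all blowups of $\hX$ with centre in $\mX$. The earlier proofs compute this colimit in three steps: resolve the singularities of the blowups, reduce to blowups in smooth centres, and treat one such blowup.

We replace all three steps by an induction which leaves the blowups singular. The pair $(\AA^{r+1},(t_1\cdots t_{r-1}xy))$ is the family of conics $xy=t_r$ over $(\AA^r,(t_1\cdots t_r))$, and \emph{its divisor is pulled back from the base}. After flattening and normalising, any blowup of the completed family becomes a family of curves with generic fibre $\PP^1$ over a blowup of the base. The relative $H^1$ of such a family vanishes because its fibres are connected, Lem.\ref{lemm:curve}. This lowers the dimension by one, and $(\AA^1,0)$ has no nontrivial blowups. The only geometric input beyond textbook material is Raynaud--Gruson flattening, on which the construction of $\MDM$ already rests.

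The general results that we quote are stated in \S\ref{sec:review}. We construct $\MO$ with its transfers in \S\ref{sec:MO}, carry out the induction in \S\ref{sec:blowup}, treat the cube in \S\ref{sec:cube}, and conclude in \S\ref{sec:real}. No result of \cite{KM1} is used.

\emph{Related work.} Koizumi and Saito observed that a strong form of resolution can replace weak factorisation, see \cite{KM2}. Koizumi, \cite{Koi}, gave a second proof of invariance under a blowup in a smooth centre, which also covers differential forms and Witt vectors, and Shiho, \cite{Shi}, treated Hodge--Witt sheaves. Both assume resolution to obtain objects of $\MDM$. The representability results of \cite{KMS} concern a different category, in which only blowups in smooth centres are inverted.

Our induction is an algebraic counterpart of the method of Bartenwerfer, \cite{Bar}, and van der Put, \cite{vdP}. They show that functions of norm $<1$ have no higher cohomology on generalised rigid polydiscs, by reduction to dimension one and a Mittag-Leffler decomposition. Merici, R\"ulling and Saito, \cite{MRS}, apply that theorem to a sheaf closely related to $\MO$, in order to avoid resolution over a valuation ring. Lemma~\ref{lemm:curve} is akin to Raynaud's criterion for cohomological flatness, \cite{Ray}, and to the vanishing of $R^1f_*\OO$ for normal modifications of regular schemes, \cite{IY}. We do not rely on these results.

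\section{Review of modulus pairs and their motives}\label{sec:review}

Throughout, $k$ is a perfect field. Apart from localisations, schemes are separated and of finite type over $k$. A variety is an integral scheme.

\begin{reco}[Modulus pairs, {\cite[\S1]{KMSY1}}]\label{reco:pairs}\
\begin{enumerate}
\item A \emph{modulus pair} $\sX=(\hX,\mX)$ consists of a scheme and an effective Cartier divisor whose complement $\iX$ is smooth. It is \emph{normal crossings} if $\hX$ is smooth and, \'etale locally, $|\mX|=\{t_1\cdots t_r=0\}$ for some \'etale coordinates $t_1,\dots,t_d$. We put $\bcube=(\PP^1,\infty)$ and $\sX\otimes\sY=(\hX\times\hY,\mX\times\hY+\hX\times\mY)$.
\item In the category $\MCor$, the group $\hom(\sX,\sY)$ is generated by the integral finite correspondences $Z\subseteq\iX\times\iY$ with the following property. If $\widetilde Z$ is the normalisation of the closure of $Z$ in $\hX\times\hY$, with projections $p$ and $q$, then $p$ is proper and $p^*\mX\geq q^*\mY$.
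\item By a \emph{model} of $\sX$ we mean a proper morphism $Y\to\hX$ which is an isomorphism over $\iX$, with $Y$ normal and $\iX$ dense in $Y$. We always equip $Y$ with the pullback of $\mX$. The resulting pair is isomorphic to $\sX$ in $\MCor$. Ordered by domination, the models form a directed set, cofinal among the abstract admissible blowups of $\sX$.
\end{enumerate}
\end{reco}

\begin{reco}[Sheaves and motives]\label{reco:mot}\
\begin{enumerate}
\item An additive presheaf $F$ on $\MCor$ is a \emph{sheaf with transfers} if its restriction to the small Nisnevich site of $\hX$ is a sheaf for every $\sX$. By \cite[Thm.2]{KMSY1}, sheafification is exact and sends $G$ to $\sX\mapsto\colim_Y(G|_Y)_{\Nis}(Y)$, where $Y$ runs over the models of $\sX$. Moreover $\Ztr(\sX)=\hom(-,\sX)$ is a sheaf, and for every sheaf with transfers $F$ there is a canonical isomorphism
\begin{equation}\label{eq:ext}
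\colim_Y H^n_{\Nis}(Y,F)\cong \operatorname{Ext}^n(\Ztr(\sX),F).
\end{equation}
It comes from the change-of-site maps, so it is compatible with pullback along $\sX\otimes\bcube\to\sX$.
\item Let $\sD$ be the derived category of sheaves with transfers. By \cite[Thm.3.3.1, \S4]{KMSY3} it is compactly generated by the $\Ztr(\sX)$, and it has a tensor product which preserves sums and extends $\otimes$ on pairs. Hence it has internal homs. The category $\MDM$ is its quotient by the localising subcategory generated by the cones of $\Ztr(\sX\otimes\bcube)\to\Ztr(\sX)$, and $M(\sX)$ is the image of $\Ztr(\sX)$.
\item For $F,N\in\sD$ write $F^n(N)=\hom_\sD(N,F[n])$, and abbreviate $F^n(\Ztr(\sX))$ to $F^n(\sX)$. We call $F$ \emph{cube invariant at $\sX$} if $F^n(\sX)\to F^n(\sX\otimes\bcube)$ is bijective for all $n$, and \emph{local} if this holds at every $\sX$. By (2), $\MDM$ is equivalent to the full subcategory of local objects, and $\hom_{\MDM}(M(\sX),F[n])=F^n(\sX)$ for local $F$.
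\end{enumerate}
\end{reco}

\begin{reco}[Traces, {\cite[Ex.2.4]{MVW}}]\label{reco:trace}
The presheaf $\OO$ on smooth schemes has transfers. An integral finite correspondence $Z$ from a connected $X$ to $Y$ acts by $Z^*a=\Tr_{k(Z)/k(X)}(a|_Z)$.
\end{reco}

\begin{reco}[Flattening, {\cite[I, Thm.5.2.2]{RG}}]\label{reco:flat}
If $Y\to S$ is flat over an open $U\subseteq S$, there is a blowup $S'\to S$ with centre disjoint from $U$ such that the strict transform of $Y$ is flat over $S'$.
\end{reco}

\section{The sheaf $\protect\MO$ and its transfers}\label{sec:MO}

\begin{defi}[Kelly--Miyazaki]
For a normal scheme $Y$ with an effective Cartier divisor $D$ of ideal $\sI$, let $\MO_Y$ be the coherent sheaf $\sqrt{\sI}\otimes\sI^{-1}$. For a modulus pair $\sX$, let $\MO(\sX)\subseteq\OO(\iX)$ be the group of global sections of this sheaf on the normalisation of $\hX$.
\end{defi}

So the sections of $\MO_Y$ are the functions $a$ on $Y\setminus D$ with $v_E(a)>-v_E(D)$ for each component $E$ of $D$. In other words $\MO_Y=\OO(D-|D|)$. The strict inequality holds exactly when $(m+1)v_E(a)\geq-mv_E(D)$ for some $m\geq 0$, or equivalently for all large $m$. As in \cite[Lem.4.1]{KM1}, this gives
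\begin{equation}\label{eq:power}
a\in\Gamma(Y,\MO_Y)\iff a^{m+1}\in\Gamma(Y,\OO(mD))\text{ for some }m\geq0.
\end{equation}
Let $g:Y'\to Y$ be a morphism of normal schemes, and give $Y'$ the divisor $g^*D$. Then
\begin{align}
g_*\MO_{Y'}&=\MO_Y &&\text{if $g$ is proper and birational,}\label{eq:push}\\
g^*\MO_{Y}&=\MO_{Y'} &&\text{if $g$ is flat with reduced fibres.}\label{eq:pull}
\end{align}
The first follows from \eqref{eq:power} and $g_*\OO_{Y'}=\OO_Y$. The second holds because $g^{-1}(D_{\mathrm{red}})$ is flat with reduced fibres over a reduced scheme, hence reduced.

\begin{prop}\label{prop:sheaf}
The subgroups $\MO(\sX)\subseteq\OO(\iX)$ form a sheaf with transfers, and $H^n_{\Nis}(Y,\MO)=H^n_{\Zar}(Y,\MO_Y)$ for every model $Y$.
\end{prop}

\begin{proof}
Normalisation commutes with \'etale base change. So by \eqref{eq:pull}, $\MO$ restricts on each small Nisnevich site to the sheaf attached to a coherent module. This leaves only the transfers, which we test on valuations, cf.\ \cite[\S2]{Koi}.

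Let $Z,\widetilde Z,p,q$ be as in Rec.\ref{reco:pairs}(2). We may assume that $\hX$ and $\hY$ are normal and connected. Take $a\in\MO(\sY)$ and put $b=q^*a$. By \eqref{eq:power} and $p^*\mX\geq q^*\mY$, some $b^{m+1}$ is a global section of $\OO(mp^*\mX)$. Let $v$ be the valuation of a component of $\mX$, extended to an algebraic closure $L$ of $k(\hX)$. Since $p$ is proper, for each $k(\hX)$-embedding $\tau:k(Z)\to L$ the valuation $v\circ\tau$ has a centre on $\widetilde Z$. Hence
\[ v(\tau b)\geq-\tfrac{m}{m+1}v(\mX)>-v(\mX). \]
The function $Z^*a\in\OO(\iX)$ is an integer multiple of $\sum_\tau\tau b$ by Rec.\ref{reco:trace}, so $v(Z^*a)>-v(\mX)$ too.
\end{proof}

\section{Blow-up invariance of $R\Gamma(-,\protect\MO)$}\label{sec:blowup}

For a modulus pair $\sX$ with $\hX$ normal, consider the quasi-coherent sheaves
\[ \sH^i_\sX=\colim_{g:Y\to\hX}R^ig_*\MO_Y \]
on $\hX$, the colimit being over models. By \eqref{eq:push} we have $\sH^0_\sX=\MO_{\hX}$. The aim of this section is to show that the others vanish when $\sX$ is normal crossings. We start with the one cohomology calculation that is needed.

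\begin{lemm}\label{lemm:curve}
Let $p:W\to S$ be a proper morphism of normal varieties with a section $\sigma$. Suppose that all fibres have dimension $\leq1$ and that the generic fibre is $\PP^1_{k(S)}$. Equip $S$ with any effective Cartier divisor and $W$ with its pullback. Then $R^1p_*\MO_W=0$.
\end{lemm}

\begin{proof}
Replace $S$ by the spectrum of one of its local rings $A$, and put $K=k(S)$. If $f\in A$ defines the divisor, multiplication by $f$ identifies $\MO_W$ with $\sJ=\sqrt{f\OO_W}$. Choose a finite affine open covering $\{W_i\}$ of $W$. Since $A$ is local, one member $W_0$ contains $\sigma(S)$. Let $(c_{ij})$ be a \v Cech $1$-cocycle of $\sJ$. As $H^1(\PP^1_K,\OO)=0$, we can write
\[ c_{ij}=h_i-h_j,\qquad h_i\in\OO(W_i)\otimes_AK. \]
Subtracting $\sigma^*h_0\in K$ from every $h_i$, we arrange that $\sigma^*h_0=0$. We claim that now $h_i\in\sJ(W_i)$ for all $i$, so that $(c_{ij})$ is a coboundary.

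Suppose not. By normality, $h_i\notin\sJ_w$ for some $i$ and some point $w\in W_i$ of codimension one. This point is not in the generic fibre. As the fibres have dimension $\leq1$, its image $s=p(w)$ has codimension one. Localising at $s$, we may assume that $A$ is a discrete valuation ring, with uniformiser $\pi$.

Let $C$ be the reduced closed fibre. Each generic point $\eta$ of $C$ defines a valuation $v_\eta$ of $k(W)$, which we scale so that $v_\eta(\pi)=1$. Let $\lambda$ be the minimum of $v_\eta(h_i)$ over all $\eta$ and $i$ with $\eta\in W_i$. Note that $w$ is one of the $\eta$. We have
\[ v_\eta(c_{ij})>\lambda\qquad\text{for all }\eta\in W_i\cap W_j. \]
Indeed, $\lambda<0\leq v_\eta(c_{ij})$ if $f$ is a unit, and $\lambda\leq0<v_\eta(c_{ij})$ if it is not.

Write $\lambda=-a/b$ with integers $a\geq0$ and $b\geq1$. The function $u_i=\pi^ah_i^b$ has no pole on $W_i$, so it is regular there. The difference
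\[ u_i-u_j=\pi^ac_{ij}\,(h_i^{b-1}+h_i^{b-2}h_j+\dots+h_j^{b-1}) \]
has valuation $>a+b\lambda=0$ at each $\eta\in W_i\cap W_j$. So the restrictions of the $u_i$ glue to a function $u\in\OO(C)$. It is nonzero at a point $\eta$ where the minimum is attained, and it vanishes at $\sigma(s)$ because $\sigma^*h_0=0$. On the other hand $\OO(W)=A$, so $C$ is connected by Zariski's theorem. As $C$ is also reduced and proper, $\OO(C)$ is a field. This is a contradiction.
\end{proof}

\begin{prop}[Base change]\label{prop:bc}
Let $\sS$ be a modulus pair with $\hS$ normal, and let $q:\hX\to\hS$ be either
\begin{enumerate}
\item[(a)] an \'etale morphism, or
\item[(b)] the conic $\{xy=tz^2\}\subseteq\PP^2\times\hS$, where $t\in\OO(\hS)$ is invertible on $\iS$.
\end{enumerate}
Put $\sX=(\hX,q^*\mS)$. Then $\hX$ is normal and $q^*\sH^i_\sS\cong\sH^i_\sX$ for all $i$.
\end{prop}

\begin{proof}
We may assume that $\hS$ is connected. In both cases $q$ is flat with reduced fibres, and smooth over $\iS$. For any model $T$ of $\sS$ the scheme $X_T=\hX\times_{\hS}T$ is normal. Indeed, it is smooth over $T$ except on the chart $z\neq0$ in case (b), and over an affine open $\Spec A\subseteq T$ this chart has the normal coordinate ring
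\[ A[x,y]/(xy-t)=A[x^{\pm1}]\cap A[y^{\pm1}],\qquad y=t/x. \]
So $X_T$ is a model of $\sX$. By \eqref{eq:pull} and flat base change, $q^*\sH^i_\sS$ is the colimit defining $\sH^i_\sX$, taken only over the models $X_T$.

Fix an arbitrary model $Y$ of $\sX$. Let $W$ be the normalisation of the closure of $\iX$ in $Y\times_{\hS}T$. It is a model dominating $Y$, and we have morphisms
\[ p:\ W\xrightarrow{\ g\ }X_T\xrightarrow{\ q_T\ }T. \]
It is enough to prove that
\begin{equation}\label{eq:claim}
Rg_*\MO_W=\MO_{X_T}\qquad\text{for all sufficiently large }T.
\end{equation}
For then, over any affine open of $\hX$, a class on $Y$ agrees on $W$ with a class from $X_T$, and a class on some $X_{T_0}$ which dies on $Y$ dies on some $X_T$. By \eqref{eq:push}, only the higher direct images in \eqref{eq:claim} are in question.

The morphism $Y\to\hS$ is flat over $\iS$, of relative dimension $d=0$ in case (a) and $d=1$ in case (b). By Rec.\ref{reco:flat} it has a flat strict transform $Y'\to S'$, whose fibres then have dimension $\leq d$. Once $T$ dominates $S'$, the scheme $W$ is finite over $Y'\times_{S'}T$, so the fibres of $p$ have dimension $\leq d$. In case (a) it follows that $g$ is finite and birational with normal target, hence an isomorphism.

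In case (b), require also that $T$ dominate the closure in $Y$ of the section $(1:0:0)$ over $\iS$. This gives a section of $Y\times_{\hS}T\to T$ landing in the closure of $\iX$, which lifts to $W$ because $T$ is normal. The generic fibre of $p$ is a smooth conic with a rational point. So Lemma~\ref{lemm:curve} applies to $p$. In the exact sequence
\[ R^1p_*\MO_W\to q_{T*}R^1g_*\MO_W\to R^2q_{T*}(g_*\MO_W) \]
the left term is therefore zero, and so is the right term, since $q_T$ has one-dimensional fibres. The fibres of $g$ have dimension $\leq1$, so $R^ig_*\MO_W=0$ for $i\geq2$, and $R^1g_*\MO_W$ is supported where they have dimension exactly one. Each such point is the image of a generic point of a fibre of $p$. Thus the support of $R^1g_*\MO_W$ is finite over $T$. Since its direct image on $T$ is zero, this sheaf is zero.
\end{proof}

\begin{theo}\label{theo:blowup}
If $\sX$ is normal crossings then $\sH^i_\sX=0$ for $i>0$. Consequently,
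\[ H^n_{\Zar}(\hX,\MO_{\hX})\xrightarrow{\sim}\hom_\sD(\Ztr(\sX),\MO[n])\qquad\text{for all }n. \]
\end{theo}

\begin{proof}
Call a pair \emph{acyclic} if its $\sH^i$ vanish for $i>0$. This depends only on the support of the divisor: changing multiplicities keeps the same models, and twists each $\MO_Y$ by the pullback of a line bundle on $\hX$.

Put $\sA_{r,s}=(\AA^r\times\GG_m^s,(t_1\cdots t_r))$. The pairs $\sA_{0,0}$ and $\sA_{1,0}$ are their own only models, so they are acyclic. Suppose that $\sA_{r,s}$ is acyclic. By Proposition~\ref{prop:bc}(b) so is the conic over it, and by (a) so is the open chart $\{xy=t\}$. This chart is $\sA_{r,s+1}$ if $t=1$, and it is $\sA_{r+1,s}$ if $r\geq1$ and $t=t_r$. Hence all $\sA_{r,s}$ are acyclic.

Up to multiplicities, a normal crossings pair has an \'etale covering by pairs which are \'etale over some $\sA_{r,s}$: a coordinate $t_j$ with $j>r$ can locally be made invertible by replacing it, if necessary, with $1+t_j$. By Proposition~\ref{prop:bc}(a), acyclicity ascends along \'etale morphisms and descends along \'etale coverings. So $\sX$ is acyclic.

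Cohomology on $\hX$ commutes with filtered colimits, so the Leray spectral sequences give $H^n_{\Zar}(\hX,\MO_{\hX})\cong\colim_YH^n_{\Zar}(Y,\MO_Y)$. Now apply Proposition~\ref{prop:sheaf} and \eqref{eq:ext}.
\end{proof}

\section{Cube invariance of $R\Gamma(-,\protect\MO)$}\label{sec:cube}

\begin{prop}\label{prop:cube}
The object $\MO\in\sD$ is cube invariant at every normal crossings pair $\sX$.
\end{prop}

\begin{proof}
The pair $\sX\otimes\bcube$ is normal crossings, and $\hX\times\{\infty\}$ has multiplicity one in its divisor. So $\MO_{\hX\times\PP^1}$ is the pullback of the line bundle $\MO_{\hX}$, and has the same cohomology. Apply Theorem~\ref{theo:blowup}.
\end{proof}

With resolution of singularities, every pair is isomorphic to a normal crossings pair, so $\MO$ is local and Theorem~\ref{theo:main} follows. The next lemma removes this last use of resolution. It is Morel's construction of the $\AA^1$-localisation, \cite{Mor}, applied to the interval $\bcube$ of \cite[\S5]{KMSY3}.

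\begin{lemm}\label{lemm:local}
Let $F\in\sD$ be cube invariant at all normal crossings pairs. Then there is a morphism $F\to G$ with $G$ local, such that $F^n(\sX)\to G^n(\sX)$ is bijective for all $n$ and all normal crossings $\sX$.
\end{lemm}

\begin{proof}
Let $\ZZ$ be the unit of $\sD$. The point $0\in\AA^1$ gives a split injection $\ZZ\to\Ztr(\bcube)$. Let $P$ be its cokernel, and let $e:\ZZ\to P$ be induced by the point $1$. Cube invariance of $F$ at $\sX$ means that $F^n(\Ztr(\sX)\otimes P)=0$ for all $n$.

Multiplication on $\AA^1$ is a morphism $\bcube\otimes\bcube\to\bcube$ in $\MCor$, because the pole order of a product is at most the sum of the pole orders. Since $0\cdot x=x\cdot0=0$ and $x\cdot1=x$, it induces a retraction of $\id\otimes e:P\to P\otimes P$.

Put $F_0=F$, let $F_{m+1}$ be a cone of $e^*:\underline{\hom}(P,F_m)\to F_m$, and let $G$ be the homotopy colimit of the $F_m$. For compact $N$ we have $G^n(N)=\colim_m F_m^n(N)$, and exact sequences
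\[ F^n_m(N\otimes P)\xrightarrow{(\id\otimes e)^*}F^n_m(N)\to F^n_{m+1}(N)\to F^{n+1}_m(N\otimes P). \]
Take $N=\Ztr(\sY)\otimes P$ with $\sY$ arbitrary. The retraction makes the first map surjective, so the second is zero. Hence $G^n(N)=0$, and $G$ is local.

Now take $N=\Ztr(\sX)$. If $F_m$ is cube invariant at all normal crossings pairs, then the second map is bijective for all normal crossings $\sX$. These pairs are stable under $-\otimes\bcube$, so $F_{m+1}$ is again cube invariant at all of them. We conclude by induction on $m$.
\end{proof}

\section{Hodge realisation for $\protect\MO$}\label{sec:real}

We can now assemble the proof. Part (2) below gives a precise form of the uniqueness asserted in \cite[Thm.7.3]{KM1}, under the resolution hypothesis made there.

\begin{theo}\label{theo:real}
Let $k$ be a perfect field.
\begin{enumerate}
\item There is an object $\RMO\in\MDM$ with isomorphisms
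\[ \hom_{\MDM}(M(\sX),\RMO[n])\cong H^n_{\Zar}\bigl(\hX,\OO(\mX-|\mX|)\bigr) \]
for all normal crossings $\sX$ and all $n\in\ZZ$. For $n=0$ they are compatible with modulus correspondences.
\item If every modulus pair has a normal crossings model, for example if $k$ has characteristic zero, then any object as in (1) is isomorphic to the sheaf $\MO$ placed in degree zero.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Proposition~\ref{prop:cube}, Lemma~\ref{lemm:local} applies to $\MO$ and gives a morphism $\MO\to\RMO$ to a local object. For normal crossings $\sX$, Rec.\ref{reco:mot}(3), Lemma~\ref{lemm:local} and Theorem~\ref{theo:blowup} give in turn
\begin{align*}
\hom_{\MDM}(M(\sX),\RMO[n])&\cong\hom_\sD(\Ztr(\sX),\RMO[n])\\
&\cong\hom_\sD(\Ztr(\sX),\MO[n])\cong H^n_{\Zar}(\hX,\MO_{\hX}).
\end{align*}
For $n=0$ the last isomorphism is that of Yoneda, so all three are natural on $\MCor$.

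(2) View such an object as a local $G\in\sD$. Its $n$th cohomology sheaf is the sheafification of $\sX\mapsto G^n(\sX)$. For $n\neq0$ this presheaf vanishes on affine normal crossings pairs. Normal crossings models are cofinal, so its sheafification is zero by Rec.\ref{reco:mot}(1). For $n=0$ it agrees with $\MO$ on the full subcategory of normal crossings pairs, which is equivalent to $\MCor$. Hence $G\cong\MO$.
\end{proof}

\section{Post-script}

\begin{rema}
Let $\sX$ be normal crossings and let $g:Y\to\hX$ be a model which is again normal crossings. The two pairs are isomorphic in $\MCor$. So Theorem~\ref{theo:blowup}, applied over each affine open of $\hX$, gives $Rg_*\MO_Y\cong\MO_{\hX}$ in every characteristic. The case of a blowup in a smooth centre inside $\mX$, which is the starting point of the earlier proofs, is thus a consequence of ours.
\end{rema}

\begin{rema}
The normal crossings hypothesis enters Theorem~\ref{theo:blowup} only through the tower of conics. Normality of $\hX$ would not be enough, by Gabber's example of the cone over an elliptic curve, \cite[Ex.8.3]{KM1}. Also, Lemma~\ref{lemm:curve} takes powers of functions, and we make no claim about the sheaves of differential forms treated in \cite{KM2} and \cite{Koi}.
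\end{rema}

\end{document}
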